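\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sO}{\mathsf{0}}

\title{Oscillations in rank-two quadratic mass-action systems\\ with any number of reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a mass-action network admits an equilibrium with purely imaginary eigenvalues is an algebraic question. Whether it admits a periodic orbit is a question of global dynamics. We prove that the two questions have the same answer for every two-species network with bimolecular sources, and for every rank-two network with bimolecular sources and trimolecular targets. The number of reactions is arbitrary. In particular, a network in these classes can have a limit cycle only if it admits an Andronov--Hopf bifurcation.

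It follows that the minimal oscillating networks in both classes have at most six reactions, and that for two species the capacity for oscillation can be decided in polynomial time. The special case of three reactions answers a question of Banaji, Boros and Hofbauer. The assumption on the sources is sharp: with trimolecular sources, both directions of the equivalence fail.
\end{abstract}

\section{Introduction}

Two of the oldest model oscillators in chemistry are the Lotka reactions \cite{lotka} and the network of Frank-Kamenetsky and Salnikov \cite{fks}, namely
\begin{align*}
&\sX\to2\sX,\qquad \sX+\sY\to2\sY,\qquad \sY\to\sO
\intertext{and}
&\sX\to2\sX\to3\sX,\qquad \sX+\sY\to2\sY,\qquad \sY\rightleftarrows\sO .
\end{align*}
Both have rank two and are \emph{quadratic}, which means that no source complex has more than two molecules. With mass-action kinetics, the first has a center and the second admits a supercritical Andronov--Hopf bifurcation. In both cases the oscillation is revealed by a positive equilibrium with a pair of nonzero, purely imaginary eigenvalues. We call such an equilibrium a \emph{Hopf point}.

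Searching for Hopf points is the standard way to test a network for oscillation \cite{clarke,errami,bb}. A negative outcome, however, does not exclude periodic orbits. Limit cycles can also be born in global bifurcations, and they can surround linearly stable equilibria. Even a two-species quadratic mass-action system can have several of them \cite{escher}.

Complete answers have been available only for narrow classes of quadratic networks. Bimolecular networks of rank two have no limit cycles; this goes back to Hanusse, Tyson and Light, and P\'ota \cite{hanusse,tyson,pota}, see \cite{bh} for any number of species. Banaji, Boros and Hofbauer \cite{bbh3} went on to two larger classes: quadratic networks with two species, and quadratic, trimolecular networks of rank two. For \emph{three} reactions they found all networks in the second class that admit a periodic orbit, and all networks in the first class that admit an Andronov--Hopf bifurcation. They asked whether the remaining networks in the first class can have limit cycles. For \emph{four} reactions, the same authors classified the generic local bifurcations of two-species, quadratic, trimolecular networks \cite{bbh4}.

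We characterise oscillation in both classes, with no restriction on the number of reactions. The following result is obtained from Theorems~\ref{thm:planar} and~\ref{thm:ndim}.

\begin{theorem}\label{thm:main}
Consider a rank-two, quadratic network with no trivial species, which has two species or is trimolecular. With mass-action kinetics, it admits a periodic orbit if and only if it admits a Hopf point. If it admits an isolated periodic orbit, then it admits an Andronov--Hopf bifurcation.
\end{theorem}

\noindent The Hopf point and the periodic orbit may occur for different rate constants. As in \cite{bbh3}, the bifurcation is allowed to be degenerate, for example vertical. For two species, the criterion is the explicit system of inequalities \eqref{eq:criterion}.

\begin{corollary}\label{cor:main}
If a network as in Theorem~\ref{thm:main} admits a periodic orbit, then so does a subnetwork with at most six reactions. Whether a two-species, quadratic network admits a periodic orbit can be decided in polynomial time.
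\end{corollary}

Theorem~\ref{thm:main} gives a negative answer to the question in \cite[Section 6]{bbh3}. For instance, the network
\[
2\sX\to3\sX+2\sY,\qquad \sX+\sY\to\sO,\qquad \sY\to\sX+\sY,
\]
which is singled out there, has no periodic orbit, because the trace at its positive equilibrium is always negative. The theorem also shows that the list of four-reaction networks with an Andronov--Hopf bifurcation in \cite{bbh4} includes every network of that class that admits a limit cycle.

The proof has two steps. First, by a convexity argument, the absence of Hopf points forces linear inequalities between the vector field and its first derivatives. Second, we turn these inequalities into a Dulac function on the region enclosed by a hypothetical periodic orbit. The resulting divergence need not have a constant sign, but its integral can be estimated chord by chord. The first step uses Clarke's flux coordinates \cite{clarke} and Farkas' Lemma. Beldiman and Halanay \cite{canard} have recently used the same tools, together with Carath\'eodory's Theorem, to detect canard points in slow--fast networks. The second step extends the divergence argument of \cite{bh,bbh3}.

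Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:tools} collects facts about periodic orbits of rank-two quadratic systems. Networks with two species are treated in Section~\ref{sec:planar}, which ends with counterexamples under weaker assumptions. Networks with more species are treated in Section~\ref{sec:ndim}. Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We mostly follow the terminology of \cite{bbh3}. The positive and nonnegative orthants are $\R^n_+$ and $\R^n_{\geq0}$, and $\Delta_u$ is the diagonal matrix with diagonal $u$. For $v,w\in\R^2$ we put $v\wedge w=v_1w_2-v_2w_1$.

\subsection{Networks and mass-action systems}

A \emph{network} on the species $\sX_1,\ldots,\sX_n$ consists of reactions
\[
\sum_{i=1}^na_{ij}\sX_i\longrightarrow\sum_{i=1}^n(a_{ij}+c_{ij})\sX_i\qquad(j=1,\ldots,m),
\]
whose \emph{source} (on the left) and \emph{target} (on the right) are distinct and have nonnegative integer coefficients. We will often use that $c_{ij}$ is an integer with $c_{ij}\geq-a_{ij}$. The network is \emph{quadratic} if all sources have at most two molecules, and \emph{trimolecular} if all sources and targets have at most three. Let $\Gamma=[c_{ij}]$ and $\Gamma_l=[a_{ij}]$. The columns of $\Gamma$ are the \emph{reaction vectors}, and its rank is the \emph{rank} of the network. An $(n,m,2)$ network has $n$ species, $m$ reactions and rank two.

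Given rate constants $\kappa\in\R^m_+$, the mass-action system is
\[
\dot x=\Gamma u(x),\qquad u_j(x)=\kappa_j\prod_{i=1}^nx_i^{a_{ij}}.
\]
Its solutions stay in cosets of $\im\Gamma$, whose nonnegative parts are the \emph{stoichiometric classes}. A network \emph{admits} a behaviour if this occurs for some $\kappa$ in some stoichiometric class. The words \emph{isolated} and \emph{center} refer to the dynamics within a class.

A species is \emph{trivial} if its row in $\Gamma$ is zero. On the positive orthant, trivial species can be absorbed into the rate constants. From now on, all networks have rank two and no trivial species. Every periodic orbit then lies in $\R^n_+$ \cite[Section 3.1]{bbh3}.

\subsection{Fluxes and Jacobian matrices}

A \emph{flux} is a vector $u\in\R^m_{\geq0}$. It is \emph{balanced} if $\Gamma u=0$. Put
\[
M(u)=\Gamma\Delta_u\Gamma_l^\top .
\]
The Jacobian matrix at $x\in\R^n_+$ is $M(u(x))\Delta_{1/x}$. Every positive flux is the vector of rates at any given positive point for suitable $\kappa$. Hence the Jacobian matrices at positive equilibria, taken over all $\kappa$, are exactly the matrices $M(u)\Delta_h$ with $u$ positive and balanced and $h\in\R^n_+$ \cite{clarke}.

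\subsection{Andronov--Hopf bifurcations}

A network admits an \emph{Andronov--Hopf bifurcation} if, along some smooth curve of rate constants and positive equilibria, a pair of nonreal eigenvalues crosses the imaginary axis with nonzero speed. We impose no condition on the focal values. By Hopf's theorem \cite{marsden}, such a crossing in a family of planar systems implies that some member of the family has a periodic orbit.

\begin{lemma}\label{lem:crossing}
If a network admits a Hopf point but no Andronov--Hopf bifurcation, then the diagonal of $M(u)$ is zero for all $u\in\ker\Gamma$.
\end{lemma}
\begin{proof}
The sum of the two nontrivial eigenvalues is the bilinear form $T(u,h)=\sum_ih_iM_{ii}(u)$ on $\ker\Gamma\times\R^n$. Let $(u^0,h^0)$ represent a Hopf point. Since there is no crossing, $T(u^0,\cdot)$ and $T(\cdot,h^0)$ vanish identically. Thus $T(u^0+\varepsilon u,h^0+th)=\varepsilon t\,T(u,h)$. If $T(u,h)\neq0$, we obtain a crossing by fixing a small $\varepsilon>0$ and varying $t$.
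\end{proof}

\section{Rank-two quadratic systems}\label{sec:tools}

On a stoichiometric class, a rank-two quadratic network defines a planar polynomial vector field $F=(f,g)$ of degree at most two. Suppose that $F$ has a periodic orbit, and let $\Omega$ be the open region it encloses. We choose affine coordinates $(x,y)$ in which the orbit runs anticlockwise. Since $F$ is tangent to $\partial\Omega$,
\begin{align}\label{eq:green}
\iint_\Omega\dv(\rho F)=0
\end{align}
for every Lipschitz function $\rho$ on $\overline\Omega$.

\subsection{Chords of a periodic orbit}

We use the classical fact that the region enclosed by a periodic orbit of a vector field of degree at most two is convex \cite{coppel}. A \emph{chord} is the intersection of $\overline\Omega$ with a line that meets $\Omega$.

\begin{lemma}\label{lem:chord}
Along a chord traversed in direction $v$, the function $v\wedge F$ goes from a negative to a positive value. It has exactly one zero on the chord, and its derivative there is positive. Furthermore, $\Omega$ contains an equilibrium, at which the eigenvalues are nonreal and $f_y<0<g_x$.
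\end{lemma}
\begin{proof}
By convexity, the chord is transversal to the orbit at both ends, and the orientation gives the two signs. The claim on the zero follows because $v\wedge F$ is a polynomial of degree at most two along the chord. Every planar periodic orbit encloses an equilibrium. There we obtain $v\wedge(DF\,v)>0$ for all $v\neq0$. Hence $DF$ has no real eigenvector, and the two coordinate directions give $f_y<0<g_x$.
\end{proof}

We will integrate along chords by means of Chebyshev's integral inequality, in the following form. If $\varphi$ is nondecreasing and $w$ is positive on a compact interval, then
\begin{align}\label{eq:cheb}
\begin{aligned}
\textstyle\int\varphi>0\ \text{ and $w$ nondecreasing}\quad&\Longrightarrow\quad\textstyle\int w\varphi>0,\\
\textstyle\int\varphi<0\ \text{ and $w$ nonincreasing}\quad&\Longrightarrow\quad\textstyle\int w\varphi<0.
\end{aligned}
\end{align}

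\subsection{Weights built from nullclines}

The next lemma provides factors for our Dulac functions. A dot denotes the derivative along $F$.

\begin{lemma}\label{lem:weights}
Let $p,q\geq0$ and $s\in\R$.
\begin{enumerate}[label=(\alph*)]
\item If $x>0$ on $\overline\Omega$, there is a positive, nonincreasing Lipschitz function $\omega$ of $y-sx$ such that $\dot\omega/\omega\leq-p(g-sf)/x$ in $\Omega$.
\item If $y>0$ on $\overline\Omega$, there is a positive, nondecreasing Lipschitz function $\chi$ of $x$ such that $\dot\chi/\chi\leq qf/y$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=y-sx$, so that $\dot z=g-sf=(1,s)\wedge F$. By Lemma~\ref{lem:chord}, on each chord $z=\text{const}$ the function $\dot z$ has the sign of $x-\xi(z)$, where $\xi(z)$ is the abscissa of its zero. The function $\xi$ is smooth and bounded away from zero. With $\omega=\exp(-p\int dz/\xi)$ we get
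\[
\frac{\dot\omega}{\omega}+\frac{p\dot z}{x}=p\dot z\Big(\frac1x-\frac1\xi\Big)\leq0 .
\]
Similarly, on vertical chords $f$ has the sign of $\eta(x)-y$, and $\chi=\exp(q\int dx/\eta)$ satisfies (b).
\end{proof}

\subsection{Networks without quadratic autocatalysis}

This subsection recalls the argument of \cite{bh} and \cite[Section 3.4]{bbh3}. For every flux,
\begin{align}\label{eq:diag}
M_{ii}(u)-(\Gamma u)_i=\sum_{j=1}^m(a_{ij}-1)c_{ij}u_j .
\end{align}
In a quadratic network, a coefficient $(a_{ij}-1)c_{ij}$ is positive only if the source of the $j$th reaction is $2\sX_i$ and $c_{ij}>0$. We call such a reaction a \emph{quadratic autocatalysis}. It is \emph{pure} if it changes no other species. In a trimolecular network it can only be $2\sX_i\to3\sX_i$, which is pure. A network is of \emph{Lotka type} if all the coefficients $(a_{ij}-1)c_{ij}$ vanish.

For $F(x)=\Gamma u(x)$ and $\Pi=x_1\cdots x_n$ we have
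\begin{align}\label{eq:div}
\Pi\dv\frac F\Pi=\sum_{i=1}^n\frac{M_{ii}(u(x))-F_i(x)}{x_i}.
\end{align}
As $F$ takes values in $\im\Gamma$, the divergence is the same whether it is computed in $\R^n$ or in a stoichiometric class. At an equilibrium, \eqref{eq:div} is the trace of the Jacobian matrix.

\begin{lemma}\label{lem:lotka}
\begin{enumerate}[label=(\alph*)]
\item A network of Lotka type has no isolated periodic orbit, and its Hopf points are centers.
\item If a quadratic network without quadratic autocatalysis admits a periodic orbit or a Hopf point, then it is of Lotka type and admits a Hopf point.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the field $F/\Pi$ is Hamiltonian on the positive part of each class, which gives both claims. In (b), if the network is not of Lotka type, then \eqref{eq:div} is negative everywhere. This excludes Hopf points and, by \eqref{eq:green}, periodic orbits. So the network is of Lotka type. By Lemma~\ref{lem:chord}, a periodic orbit then encloses a Hopf point.
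\end{proof}

\section{The analysis of quadratic \texorpdfstring{$(2,m,2)$}{(2,m,2)} systems}\label{sec:planar}

In this section there are two species, and the targets are arbitrary.

\begin{theorem}\label{thm:planar}
For a quadratic $(2,m,2)$ network, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If it admits a periodic orbit, then it admits a Hopf point.
\item If it admits a Hopf point, then it admits an Andronov--Hopf bifurcation or is of Lotka type.
\end{enumerate}
\end{theorem}

\subsection{Setting}\label{subsec:setting}

Let the $j$th reaction have source $a_j\sX+b_j\sY$ and reaction vector $(c_j,d_j)$. Given a flux $u$, we add up the vectors $u_j(c_j,d_j)$ separately for each source, and name the six sums as follows.
\[
\begin{array}{l|cccccc}
\text{source}&\sO&\sX&\sY&2\sX&\sX+\sY&2\sY\\\hline
\text{sum}&O&X&Y&P&Q&R
\end{array}
\]
Subscripts denote components, and $U=O+X+P$. A reaction can only consume species in its source, so
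\[
O_1,\,Y_1,\,R_1\geq0\qquad\text{and}\qquad O_2,\,X_2,\,P_2\geq0 .
\]
Write $\Gamma u=(f,g)$ and $M(u)=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. Then
\[
(f,g)=U+Y+Q+R,\qquad(A,C)=X+Q+2P,\qquad(B,D)=Y+Q+2R,
\]
and consequently
\begin{align}
A-f&=P_1-O_1-Y_1-R_1,\label{eq:id1}\\
(B-f,\;D-g)&=R-U,\label{eq:id2}\\
(A+B-2f,\;C+D-2g)&=-(2O+X+Y).\label{eq:id3}
\end{align}
All these quantities are linear functions of $u$. When rate constants are fixed, we also evaluate them at a point $(x,y)$, by taking $u=u(x,y)$. Then $(f,g)$ is the vector field, and $A=xf_x$, $B=yf_y$, $C=xg_x$, $D=yg_y$.

The network admits a Hopf point if and only if some positive balanced flux satisfies
\begin{align}\label{eq:criterion}
AD>BC\qquad\text{and}\qquad(AD<0\ \text{ or }\ A=D=0).
\end{align}

Under either hypothesis of Theorem~\ref{thm:planar} there is a positive equilibrium with nonreal eigenvalues, namely the one enclosed by the periodic orbit, or the Hopf point. Fix its rate constants, and let $u^0$ be its flux. A superscript $0$ denotes evaluation at $u^0$. We have $A^0D^0>B^0C^0$ and $B^0C^0<0$. After exchanging the species if necessary, $B^0<0<C^0$, and then the periodic orbit runs anticlockwise. Define the convex cones
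\[
K=\{u\geq0\colon f=g=0,\ B<0<C\},\qquad\overline K=\{u\geq0\colon f=g=0,\ B\leq0\leq C\}.
\]
By adding small multiples of $u^0$, we see that the positive fluxes in $K$ are dense in $\overline K$.

\begin{lemma}\label{lem:dichotomy}
If the network admits no Hopf point, then either $A,D\geq0$ on $\overline K$, or $A,D\leq0$ on $\overline K$.
\end{lemma}
\begin{proof}
The set $K\cap\R^m_+$ is convex and open in $\ker\Gamma$. Suppose that $A$ vanishes at a point of this set, but not identically. At that point $AD>BC$, so $D\neq0$ by \eqref{eq:criterion}. A small perturbation then gives $BC<AD<0$, hence a Hopf point. Therefore $A$ is identically zero or has a constant sign on $K\cap\R^m_+$. The same holds for $D$. Finally, $A^0D^0\geq0$ by \eqref{eq:criterion}.
\end{proof}

We call the two alternatives the \emph{repelling} and the \emph{attracting} case.

Below we specify fluxes by the vectors they contribute. For example, to add a multiple of $Q^0$ is to add that multiple of the part of $u^0$ carried by the reactions with source $\sX+\sY$. A flux is \emph{adapted} if it arises from $u^0$ by multiplying each of its six parts by a nonnegative number. The flux $u(x,y)$ is adapted for every positive $(x,y)$.

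\subsection{The repelling case}

\begin{lemma}\label{lem:repelling}
Suppose that $A,D\geq0$ on $\overline K$. Then at $u^0$ we have
\[
U_2=0\leq R_2,\qquad O=0,\qquad Y_1=0>Y_2,
\]
and either $R_1=0\leq P_1$ or $X_1\leq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:id2} and \eqref{eq:id3}, every flux in $K$ satisfies
\begin{align}\label{eq:onK}
U_1>R_1\geq0,\qquad R_2\geq U_2\geq0,\qquad Y_2<0 .
\end{align}
Suppose that $U^0_2>0$. At $u^0$, \eqref{eq:onK} gives $U\wedge R>0$, $Y\wedge U>0$ and $Y\wedge R\geq0$. Since $Q=-U-Y-R$, the identity $(Q\wedge Y)R+(R\wedge Q)Y+(Y\wedge R)Q=0$ reads
\[
(Y\wedge U+Y\wedge R)\,R+(U\wedge R+Y\wedge R)\,Y+(Y\wedge R)\,Q=0 .
\]
This describes a balanced flux. Subtract from $u^0$ the largest multiple of it that leaves a nonnegative vector. The new flux has $R=0$ or $Y=0$, while $U=U^0$ and $Q=\mu Q^0$ with $0<\mu\leq1$. It satisfies $B=R_1-U_1<0$ and $C=X^0_2+2P^0_2+\mu Q_2^0\geq\mu C^0>0$, so it lies in $K$. But both $R=0$ and $Y=0$ contradict \eqref{eq:onK}. Hence $U_2^0=0$. In particular, $O^0$, $X^0$ and $P^0$ are horizontal, and $Q_2^0=C^0>0$.

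If $O^0_1=Y^0_1=R^0_1=0$, then $P^0_1=A^0\geq0$ and we are done. Otherwise $P_1^0>0$ by \eqref{eq:id1}. If $O_1^0$ or $X_1^0$ were positive, we could replace $P^0$ by a multiple of $O^0$ or $X^0$. This would give a flux in $K$ with $P=0$, and so with $A<0$ by \eqref{eq:id1}. Thus $O^0=0$ and $X_1^0\leq0$.

It remains to exclude $Y_1^0>0$. In that case some reaction with source $\sY$ has a vector $(c,d)$ with $c\geq1$ and $d\geq-1$. We construct a flux $w$, carried by the sources $\sY$ and $\sX+\sY$, with
\[
g=0,\qquad B\geq0,\qquad C\geq0,\qquad Y_1>0 .
\]
If $d\geq0$, we combine this reaction with a multiple of $Y^0$. If $d=-1$, we take $d'$ units of it and one unit of a reaction with source $\sX+\sY$ and vector $(c',d')$, where $d'\geq1$. Such a reaction exists because $Q_2^0>0$, and $B=cd'+c'\geq0$ because $c'\geq-1$.

The part $Y^0+Q^0+R^0$ of $u^0$ has $g=0$ and $B<0<C$. Add a nonnegative multiple of it to $w$ so that $B=0$. Then $f=-R_1\leq0$ by \eqref{eq:id2}, and we can balance the flux with a multiple of $P^0$. The result lies in $\overline K$ and has $A=-Y_1<0$ by \eqref{eq:id3}, a contradiction.
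\end{proof}

\subsection{The attracting case}

We bound the two diagonal entries in turn.

\begin{lemma}\label{lem:A}
Suppose that $A\leq0$ on $\overline K$. Then there are $p\geq0$ and $s\in\{0,1\}$ such that every adapted flux satisfies
\begin{align}\label{eq:certA}
A\leq f+p(g-sf).
\end{align}
If $P_1^0>0$, then in addition $P_2^0>sP_1^0$ and $Q^0_2\geq sQ^0_1$.
\end{lemma}
\begin{proof}
If $P^0_1\leq0$, take $p=s=0$ and use \eqref{eq:id1}. So let $P_1^0>0$. Since $B^0<0$, some reaction with source $\sX+\sY$ has a vector $N=(-1,d)$. Choose it with $d$ minimal.

We first show that $d\leq0$. Suppose that $d\geq1$. If no reaction vector points straight down, then $b_jc_j+d_j\geq0$ for all $j$. Indeed, $d_j<0$ then implies $c_j\geq1$ and $d_j\geq-b_j$, whereas $b_jc_j<0$ implies $b_jc_j=-1$ and $d_j\geq1$. This gives $B+g\geq0$ for every flux, which is false at $u^0$. So some reaction vector points straight down, and a positive multiple $V$ of it satisfies $P^0+P_1^0N+V=0$. This balanced flux has $A=P_1^0>0$, $B=-P_1^0$ and $C\geq P_2^0\geq0$, contrary to the hypothesis.

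Put $s=-d\in\{0,1\}$ and $\ell(v)=v_2-sv_1$, so that $\ell(N)=0$. Let $V$ be either zero, or a positive multiple of a reaction vector with $\ell(V)\neq0$ whose source is not $2\sX$. Suppose that $\ell(P^0+V)=0$. Then
\begin{align}\label{eq:triple}
P^0+V+tN=0\qquad\text{with }t=P_1^0+V_1 .
\end{align}
We claim that $t\geq0$, so that \eqref{eq:triple} is a balanced flux. This is clear if $V_1\geq0$. If $V_1<0$, then $V_2\geq0$, since otherwise $V$ and $N$ would both be multiples of $(-1,-1)$. Now $st=P_2^0+V_2\geq0$, and $s=0$ would force $\ell(V)=V_2=0$. So $s=1$ and $t\geq0$.

If $V=0$, or if the source of $V$ is $\sX$ or $\sX+\sY$, then the flux \eqref{eq:triple} has $(A,C)=P^0$ and $B\in\{-t,-P_1^0\}$. This contradicts the hypothesis. Hence $\ell(P^0)\neq0$, and on reactions with source $\sX$ or $\sX+\sY$ the sign of $\ell$ is never opposite to that of $\ell(P^0)$. Since
\[
\ell(X^0)+\ell(Q^0)+2\ell(P^0)=C^0-sA^0>0,
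\]
we conclude that $\ell(P^0)>0$, $\ell(X^0)\geq0$ and $\ell(Q^0)\geq0$.

Put $p=P_1^0/\ell(P^0)$. We claim that $V_1+p\,\ell(V)\geq0$ for every reaction vector $V$ whose source does not contain $\sX$. As $V_1\geq0$, we may assume that $\ell(V)<0$, and scale $V$ so that $\ell(P^0+V)=0$. The flux \eqref{eq:triple} has $(A,C)=P^0-V$, and hence
\[
C=sA+2\ell(P^0),\qquad B\leq2V_1-t=-A .
\]
If $A$ were positive, this flux would lie in $K$. So $A\leq0$, that is, $V_1\geq P_1^0=-p\,\ell(V)$, as claimed. Adding the contributions of all sources and using \eqref{eq:id1}, we obtain \eqref{eq:certA}.
\end{proof}

\begin{lemma}\label{lem:D}
Suppose that $A,D\leq0$ on $\overline K$, and that the equilibrium lies in the region $\Omega$ enclosed by a periodic orbit. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are $q,r,\gamma,\delta\geq0$ such that every adapted flux satisfies
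\begin{align}\label{eq:certD}
D\leq-qf+rg+\gamma B-\delta C .
\end{align}
\item $P^0=0$, and there are constants $r$ and $\vartheta$ such that $D<rg+\vartheta yf$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) fails. By Farkas' Lemma, some adapted flux has $f\geq0$, $g\leq0$, $B\leq0\leq C$ and $D>0$. Adding a small multiple of $u^0$, we obtain an adapted flux $u$ with
\begin{align}\label{eq:bad}
f\geq0,\qquad g\leq0,\qquad B<0<C,\qquad D>0 .
\end{align}
It has $Q_1<0$, and $U_1>0$ by \eqref{eq:id2}.

\medskip\noindent\textbf{Step 1: we may assume that $g=0$.}
If $U_2>0$, add a multiple of $U$. If $U_2=0$, then $Q_2=C>0$, and we add a multiple of $U_1Q-Q_1U=(0,U_1Q_2)$. In both cases $g$ can be raised to zero while \eqref{eq:bad} is preserved.

Now $R_2>U_2\geq0$ and $Y_2<0$, by \eqref{eq:id2} and \eqref{eq:id3}. Moreover,
\begin{align}\label{eq:star}
\text{no flux satisfies }\ f\leq0,\quad g=0,\quad B<0<C,\quad D>0,
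\end{align}
for otherwise the segment joining it to $u$ would contain a flux in $K$ with $D>0$.

\medskip\noindent\textbf{Step 2: $Q_2<0$.}
If $Q_2=0$, adding a large multiple of $Q$ contradicts \eqref{eq:star}. If $Q_2>0$, replace $U$ by the multiple of $Q$ with the same second component. The new flux has $g=0$, $B<0<C$, $D>0$ and $f=B-R_1<0$, which again contradicts \eqref{eq:star}.

Integrality is not used in the rest of the proof. We multiply the second components of all vectors by a positive constant, which only rescales $g$, $C$ and $D$. In this way we arrange that $Q^0$, $R^0$ and $Y^0$ are positive multiples of
\[
(-1,-1),\qquad(\tau,1),\qquad(\nu,-1),\qquad\text{where }\tau,\nu\geq0 .
\]
Let $V=P^0$ if $P^0\neq0$, and $V=X^0$ otherwise. In the latter case $V_2>0$, because $C^0>0>Q_2^0$.

\medskip\noindent\textbf{Step 3: $V$ is a positive multiple of $(\sigma,1)$ with $\tau<\sigma<1$.}
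Suppose that $V_1\leq\tau V_2$. If $V_2=0$, then $V_1<0$, and adding a large multiple of $V$ to $u$ contradicts \eqref{eq:star}. If $V_2>0$, replace $U$ by the multiple of $V$ with the same second component. This preserves $g$, $B$ and $D$, and does not decrease $C$. The new flux has $f\leq B+\tau(U_2-R_2)<0$ by \eqref{eq:id2}, contrary to \eqref{eq:star}. Hence $V_1>\tau V_2\geq0$.

If $V=P^0$, the last statement of Lemma~\ref{lem:A} applies, and $s=1$ because $Q_2^0<0$. It shows that $P^0$ has a larger slope than $Q^0$, a property unaffected by the rescaling. If $V=X^0$, then $C^0>0$ and $f(u^0)=0$ give $X_2^0>-Q_2^0=-Q_1^0\geq X_1^0$. In both cases $V_2>V_1$.

\medskip\noindent\textbf{Step 4: $P^0=0$ and $1-\sigma\leq\tau+\nu$.}
For small $\varepsilon>0$, consider the adapted flux in which $U=(\sigma,1)$ is carried by $V$ alone, and
\[
R=(1+\varepsilon)(\tau,1),\qquad Y=k(\nu,-1),\qquad k=\frac{1-\sigma+(1+\varepsilon)(1-\tau)}{1+\nu}.
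\]
Then $U+R+Y$ is a positive multiple of $(1,1)$, and we choose $Q$ to balance it. By \eqref{eq:id2} and \eqref{eq:id3},
\[
B=(1+\varepsilon)\tau-\sigma<0,\qquad D=\varepsilon>0,\qquad C=k-X_2-\varepsilon .
\]
The hypothesis forces $C<0$. Letting $\varepsilon\to0$, we get $0<2-\sigma-\tau\leq(1+\nu)X_2$. Here $X_2=0$ if $V=P^0$, and $X_2=1$ if $V=X^0$. Both claims follow.

\medskip\noindent\textbf{Step 5: the inequality in (b).}
We now evaluate everything at a point $(x,y)\in\Omega$. Put
\[
t=-Q_2/X_2,\qquad Z=Y_1+R_1,
\]
and note that $t$ is a positive constant times $y$. Since $P^0=0$, the function $g$ is affine in $x$. By Lemma~\ref{lem:chord}, $g_x>0$ in $\Omega$, that is, $t<1$.

On the vertical chord through the point we have $Z+Q_1=\alpha y+\beta y^2$ with $\beta\geq0$, and this differs from $f$ by a constant. If $y_-<y_+$ are the ends of the chord, Lemma~\ref{lem:chord} gives $\alpha+\beta(y_-+y_+)<0$. Hence $\alpha+\beta y<0$, that is, $Z<-Q_1=tX_2$.

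Let $\theta=1/(\tau+\nu)$ and $r=1+\theta\nu$. Then $2-r=\theta\tau$, and $\theta(1-\sigma)\leq1$ by Step 4. We have
\[
D-rg\leq\theta Z+\big((r-1)t-r\big)X_2\qquad\text{and}\qquad f\geq Z+(\sigma-t)X_2 .
\]
Using $t<1$ and $Z<tX_2$, we obtain
\[
D-rg-\theta tf\leq\big(\theta(1-\sigma)t-t-r(1-t)\big)X_2\leq-r(1-t)X_2<0 .
\]
This is (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

\noindent\textbf{Part (i).} Suppose that there is a periodic orbit, but the network admits no Hopf point. We treat the two cases of Lemma~\ref{lem:dichotomy}.

In the repelling case, Lemma~\ref{lem:repelling} gives $D-g=R_2\geq0$ in $\R^2_+$. If $R_1^0=0\leq P_1^0$, then also $A-f=P_1\geq0$. By \eqref{eq:green} and \eqref{eq:div}, both functions vanish in $\Omega$. So $A^0=D^0=0$, and we have a Hopf point. If instead $X_1^0\leq0$, then $A-2f\geq-B$ by \eqref{eq:id3}, and
\[
\dv\frac F{x^2y}=\frac1{x^2y}\Big(\frac{A-2f}x+\frac{D-g}y\Big)\geq-\frac{f_y}{x^3}.
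\]
By Lemma~\ref{lem:chord}, the right-hand side has a positive integral over every vertical chord. This contradicts \eqref{eq:green}.

In the attracting case, suppose first that alternative (b) of Lemma~\ref{lem:D} holds. Then $A\leq f$ by \eqref{eq:id1}. For $\rho=x^{-1}y^{-r}e^{-\vartheta x}$ we get
\[
\frac{\dv(\rho F)}\rho=\frac{A-f}x+\frac{D-rg-\vartheta yf}y<0\qquad\text{in }\Omega,
\]
which contradicts \eqref{eq:green}.

So both \eqref{eq:certA} and \eqref{eq:certD} hold. Let $S_1,S_2\geq0$ be the differences between their right- and left-hand sides. With $\omega$ and $\chi$ from Lemma~\ref{lem:weights}, put
\[
\rho=\frac{\omega(y-sx)\,\chi(x)}{x\,y^r}.
\]
In $\Omega$ we have
\[
\frac{\dv(\rho F)}\rho=\frac{A-f}x+\frac{D-rg}y+\frac{\dot\omega}\omega+\frac{\dot\chi}\chi
\leq-\frac{S_1}x-\frac{S_2}y+\gamma f_y-\delta\,\frac{xg_x}y .
\]
By \eqref{eq:green},
\begin{align}\label{eq:final}
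0\leq\iint_\Omega\rho\Big(\frac{S_1}x+\frac{S_2}y\Big)\leq\gamma\iint_\Omega\rho f_y-\delta\iint_\Omega\frac{x\rho}y\,g_x .
\end{align}
On a vertical chord, $f_y$ is nondecreasing (because $R_1\geq0$) and has a negative integral, while $\rho$ is nonincreasing. On a horizontal chord, $g_x$ is nondecreasing (because $P_2\geq0$) and has a positive integral, while $x\rho$ is nondecreasing. By \eqref{eq:cheb}, the first integral on the right of \eqref{eq:final} is negative and the second is positive. Hence $\gamma=\delta=0$ and $S_1=S_2=0$ in $\Omega$. At the equilibrium this gives $A^0=D^0=0$, so we have a Hopf point after all.

\medskip\noindent\textbf{Part (ii).} Suppose that there is a Hopf point but no Andronov--Hopf bifurcation. By Lemma~\ref{lem:crossing}, $A$ and $D$ vanish on $\ker\Gamma$. Therefore the linear forms $A-f$ and $D-g$ on $\R^m$ are linear combinations of $f$ and $g$. By Lemma~\ref{lem:repelling}, the network contains $\sY\to\sO$. It also contains a reaction with source $\sX+\sY$ that consumes $\sX$. These two reactions have independent vectors, and both forms vanish on each of them. So both forms are identically zero, and the network is of Lotka type.\qed

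\subsection{Discussion on Theorem~\ref{thm:planar}}\label{subsec:examples}

The equivalence in Theorem~\ref{thm:main} fails in both directions when trimolecular sources are allowed. Consider the network
\begin{align}\label{eq:cubic}
\sX+\sY\xrightarrow{\kappa_1}3\sY,\qquad2\sX+\sY\xrightarrow{\kappa_2}3\sX,\qquad3\sX\xrightarrow{\kappa_3}2\sX,\qquad\sX\xrightarrow{\kappa_4}2\sX .
\end{align}

\begin{lemma}
The first three reactions in \eqref{eq:cubic} form a network that has a Hopf point for all rate constants, but admits no periodic orbit. The full network admits an isolated periodic orbit, although all its positive equilibria are linearly stable for all rate constants.
\end{lemma}
\begin{proof}
The balanced fluxes are $(u_1,2u_1,u_1+u_4,u_4)$, and for these
\[
M(u)=\begin{bmatrix}-2u_4&u_1\\-2u_1&0\end{bmatrix}.
\]
This proves the claims on the eigenvalues. For $\kappa_4=0$ there is a unique positive equilibrium. After scaling it to $(1,1)$, dividing by $x$ and rescaling time, the system becomes
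\begin{align}\label{eq:weak}
\dot x=2xy-y-x^2,\qquad\dot y=\varepsilon y(1-x)
\end{align}
with some $\varepsilon>0$. For $\rho=x^{-2}y^{-1}e^{-2y/\varepsilon}$ we find $\dv(\rho F)=2\rho\,y(1-x)^2/x$. Hence there is no periodic orbit, and the return map near the equilibrium moves points outwards. For small $\kappa_4>0$, it still does so at a fixed small distance from the equilibrium, which is now attracting. So the return map has a fixed point in between, and this point is isolated by analyticity.
\end{proof}

The integrality of the stoichiometric coefficients is also essential. Consider
\[
2\sX\to3\sX,\qquad\sX+\sY\to2\sY,\qquad\sY\to\theta\,\sX
\]
with a real coefficient $0<\theta\leq\frac12$. At a positive equilibrium, $M(u)$ is a positive multiple of $\left[\begin{smallmatrix}1-2\theta&\theta-1\\1&0\end{smallmatrix}\right]$. For $\theta<\frac12$, the equilibrium is therefore a linear repellor for all rate constants. For $\theta=\frac12$, the system is a rescaled time reversal of \eqref{eq:weak}, so the equilibrium is attracting. The argument above now yields a limit cycle when $\theta$ is slightly below $\frac12$.

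\section{The analysis of quadratic \texorpdfstring{$(n,m,2)$}{(n,m,2)} systems with pure autocatalysis}\label{sec:ndim}

The next theorem covers, in particular, all quadratic, trimolecular networks of rank two with more than two species.

\begin{theorem}\label{thm:ndim}
Statements (i) and (ii) of Theorem~\ref{thm:planar} hold for every quadratic $(n,m,2)$ network with $n\geq3$ in which each quadratic autocatalysis is pure.
\end{theorem}

\subsection{Setting}

By Lemma~\ref{lem:lotka}(b), we may assume that there is a reaction $2\sX\to(2+c)\sX$ with $c>0$. Call the other species $\sY_1,\ldots,\sY_{n-1}$. As the rank is two, their rows in $\Gamma$ are proportional. So each stoichiometric class has coordinates $(x,z)$ in which $y_i=\lambda_iz+\text{const}$, with $\lambda_i\neq0$. Since the $\sY_i$ always change together and $n\geq3$, none of them has a quadratic autocatalysis.

Let the $j$th reaction have source $a_j\sX+\sum_ib_{ij}\sY_i$, and let it change $(x,z)$ by $(c_j,d_j)$. For a flux $u$, define
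\[
(f,g)=\sum_ju_j(c_j,d_j),\qquad(A,C)=\sum_ja_ju_j(c_j,d_j),\qquad(B_i,D_i)=\sum_jb_{ij}u_j(c_j,\lambda_id_j).
\]
In the coordinates $(x,z)$, the Jacobian matrix is
\begin{align}\label{eq:jac}
\begin{bmatrix}A/x&\sum_i\lambda_iB_i/y_i\\ C/x&\sum_iD_i/y_i\end{bmatrix}.
\end{align}
Let $u^0$ be the flux at an equilibrium with nonreal eigenvalues, chosen as in Section~\ref{subsec:setting}. We fix the sign of $z$ so that $f_z<0<g_x$ there.

Since $C^0>0$, some reaction has $a_j>0$ and $d_j>0$. Its source contains at most one of the $\sY_i$, so at most one $\lambda_i$ is negative. Also, this reaction produces some $\sY_i$ that is absent from its source. By \eqref{eq:diag}, every positive flux satisfies
\begin{align}\label{eq:damping}
D_i\leq\lambda_ig\quad\text{for all $i$, with strict inequality for some $i$.}
\end{align}
Statement (ii) now follows from Lemma~\ref{lem:crossing}.

To prove (i), we assume from now on that there is a periodic orbit, but the network admits no Hopf point. Put
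\[
E=2f-A=\sum_j(2-a_j)c_ju_j,\qquad\rho=\frac1{x^2y_1\cdots y_{n-1}}.
\]
By \eqref{eq:damping} and \eqref{eq:green},
\begin{align}\label{eq:E}
\dv(\rho F)<-\frac{\rho E}x,\qquad\text{and hence}\qquad\iint_\Omega\frac{\rho E}x<0 .
\end{align}
The only reactions that contribute negatively to $E$ are those with $a_j=1$ and $c_j=-1$. We call them \emph{sinks}. There are two types of network.

\medskip\noindent\textbf{Type I: all $\lambda_i$ are positive.}
Some reaction has $d_j<0$, and any such reaction consumes all the $\sY_i$. Hence $n=3$, and its source is $\sY_1+\sY_2$. We scale $z$ so that $\lambda_1=\lambda_2=1$. Then all $d_j$ are integers, and $d_j<0$ implies $d_j=-1$ and $a_j=0$.

\medskip\noindent\textbf{Type II: exactly one $\lambda_i$ is negative.}
We may take $\lambda_1=-1$, so all $d_j$ are integers. A reaction with $a_j>0$ and $d_j>0$ has source $\sX+\sY_1$ and $d_j=1$. We call it a \emph{forward} reaction. As one exists, $\lambda_2,\ldots,\lambda_{n-1}$ are positive integers. A reaction with $a_j>0$ and $d_j<0$ can occur only if $n=3$ and $\lambda_2=1$. It then has source $\sX+\sY_2$ and $d_j=-1$.

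Thus in Type II we have $g=C+g_0$, where $C$ is linear in $x$, and $g_0$ is the contribution of the reactions with $a_j=0$. Lemma~\ref{lem:chord}, applied to the chords $z=\text{const}$, gives
\begin{align}\label{eq:signs}
g_0<0<C\qquad\text{in }\Omega .
\end{align}
If $c_j\geq d_j$ for all reactions with $a_j=1$, then $E\geq C>0$ in $\Omega$, contrary to \eqref{eq:E}. Therefore, in Type II,
\begin{align}\label{eq:dagger}
\text{there is a sink with $d_j=0$, or a forward reaction with $c_j\leq0$.}
\end{align}

\subsection{A sign condition}

For $i=1,\ldots,n-1$, let
\[
L_i=\{u\geq0\colon g=0,\ \lambda_iB_i<0<C\},\qquad\overline L_i=\{u\geq0\colon g=0,\ \lambda_iB_i\leq0\leq C\}.
\]

\begin{lemma}\label{lem:sign}
If $E\geq0$ at some point of $L_i$, then $E\geq0$ on $\overline L_i$. Moreover, $E^0\geq0$, and $u^0\in L_i$ for some $i$.
\end{lemma}
\begin{proof}
Suppose that a positive balanced flux has $A>0$, and that \eqref{eq:jac} has a positive determinant for some positive $y_1,\ldots,y_{n-1}$. By \eqref{eq:damping}, we can then choose $x$ so that the trace vanishes, and we obtain a Hopf point. So there is no such flux. In particular $E^0=-A^0\geq0$. Also, $f_z<0$ at the equilibrium shows that $u^0\in L_i$ for some $i$.

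If the first claim fails, then by convexity there is $u\in L_i$ with $E(u)=0$, and there are fluxes $u'\in L_i$ arbitrarily close to $u$ with $E(u')<0$. Fix positive $y_k$ with $\sum_k\lambda_kB_k(u)/y_k<0$. The flux through the quadratic autocatalytic reactions affects none of $g$, $C$, $B_k$, $D_k$, $E$. If we set it to zero in $u'$, then $f\leq E<0$. We can therefore choose it so that $u'$ becomes balanced, and then $A=-E$ is small and positive. For $u'$ close to $u$, the determinant of \eqref{eq:jac} is positive. Adding a small multiple of $u^0$ gives a flux of the kind excluded above.
\end{proof}

The next two lemmas show that $u^0$ lies in none of the $L_i$. This contradicts Lemma~\ref{lem:sign}, and so proves Theorem~\ref{thm:ndim}. In their proofs, a reaction also stands for the unit flux through it.

\subsection{Excluding the periodic orbit}

\begin{lemma}
If $\lambda_i>0$, then $u^0\notin L_i$.
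\end{lemma}
\begin{proof}
Suppose that $u^0\in L_i$, so that $E\geq0$ on $\overline L_i$. Since $B_i^0<0$, there is a sink $N$ with source $\sX+\sY_i$. No sink has $d_j=0$, because it would belong to $\overline L_i$ and have $E=-1$.

In Type I, every sink therefore has $d_j\geq1$. A reaction with $(c_j,d_j)=(0,-1)$, combined with $N$, would give a flux in $\overline L_i$ with $E<0$. So $d_j=-1$ implies $c_j\geq1$. It follows that $E+g\geq0$ for every flux. Take $\omega(z)$ from Lemma~\ref{lem:weights}(a) with $p=1$ and $s=0$. By \eqref{eq:E}, $\dv(\omega\rho F)<-\omega\rho(E+g)/x\leq0$ in $\Omega$, which contradicts \eqref{eq:green}.

In Type II, the sink $N$ has $d_j=-1$. By \eqref{eq:dagger}, there is a forward reaction $T$ with $c_j\leq0$. Then $N+T$ belongs to $\overline L_i$ and has $E<0$, a contradiction.
\end{proof}

\begin{lemma}
In Type II, $u^0\notin L_1$.
\end{lemma}
\begin{proof}
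Suppose that $u^0\in L_1$. Then $B_1^0>0$, and
\begin{align}\label{eq:L1}
E\geq0\quad\text{for every flux with }g=0,\ C\geq0,\ B_1\geq0 .
\end{align}
We parametrise each chord $x=\text{const}$ by $y_1\in[y_-,y_+]$, and denote the midpoint of this interval by $\bar y$. Put $\beta=B_1/y_1$, which is an affine function on the stoichiometric class. The derivative of $f$ along the chord is
\[
f'=\beta-\sum_{i>1}\lambda_iB_i/y_i .
\]
This is affine too. By Lemma~\ref{lem:chord}, $f'>0$ at the midpoint and at the equilibrium. For $i>1$ let $k_i\geq0$ be the coefficient of $y_1y_i$ in the rate equation for $x$, and put $k=\sum_{i>1}\lambda_ik_i$. Along the chord, the slope of $\beta$ is at least $-k$.

We will prove the following two statements.
\begin{enumerate}[label=(\Alph*)]
\item $E\geq\gamma B_1$ in $\Omega$, for some constant $\gamma>0$.
\item $\beta(\bar y)>0$ and $\beta(y_+)>0$ on every chord.
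\end{enumerate}
They lead to a contradiction. By (A), $\rho E/x\geq\gamma\beta/(x^3y_2\cdots y_{n-1})$, and the factor multiplying $\beta$ is increasing along each chord. By (B), the function $\beta$ is either positive on the whole chord, or nondecreasing with a positive integral. By \eqref{eq:cheb}, the integral in \eqref{eq:E} is then positive.

\medskip\noindent\textbf{Case 1: every sink has source $\sX+\sY_1$.}
Each reaction satisfies $E\geq B_1$, which gives (A). For $i>1$ we have $B_i/y_i\geq k_iy_1$. Hence $\beta(\bar y)>k\bar y\geq0$, and $\beta(y_+)>k\bar y-k(y_+-\bar y)=ky_-\geq0$. This is (B).

\medskip\noindent\textbf{Case 2: some sink $N$ has another source.}
By \eqref{eq:L1}, no such sink has $d_j=0$. So $n=3$, $\lambda_2=1$, and $N$ has source $\sX+\sY_2$ and $d_j=-1$.

Let $T$ be a forward reaction that changes $x$ by $c_T$. The flux $N+T$ has $g=C=0$ and $(B_1,E)=(c_T,c_T-1)$, so $c_T\neq0$ by \eqref{eq:L1}. A sink with $d_j=0$ has $g=C=0$ and $(B_1,E)=(-1,-1)$. By \eqref{eq:dagger}, one of these fluxes has $B_1=-1$ and $E\leq-1$. If some $c_T$ were positive, adding $c_T$ times that flux to $N+T$ would give $B_1=0$ and $E<0$. Hence every forward reaction has $c_T=-1$, and the flux $w=N+T$ satisfies
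\[
g=C=0,\qquad B_1=B_2=-1,\qquad E=-2 .
\]
We claim that every flux $u$ with $g=C=0$ and $B_1\geq0$ satisfies
\begin{align}\label{eq:sandwich}
2B_1\leq E\leq2B_2 .
\end{align}
The first inequality is \eqref{eq:L1} applied to $u+B_1(u)\,w$. If the second fails, then $u+\frac12E(u)\,w$ has $E=0$ and $B_2<0$. Adding a small multiple of $u^0$ gives a point of $L_2$ with $E\geq0$. This contradicts Lemma~\ref{lem:sign}, since $w\in\overline L_2$.

Apply \eqref{eq:sandwich} to single reactions with $d_j=0$ and $c_j>0$. It shows that their source is none of $\sO$, $\sX$, $\sY_1$, $2\sY_1$, $\sX+\sY_1$. Consequently there are no reactions with source $\sO$ or $\sX$, and all reactions with source $\sX+\sY_1$ are sinks. We can write
\[
f=\alpha_0x^2-\alpha_1xy_1-\alpha_2xy_2+ky_1y_2+\varphi_1(y_1)+\varphi_2(y_2),
\]
where $\varphi_i$ is a nonnegative combination of $y_i$ and $y_i^2$. We next show that
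\begin{align}\label{eq:compare}
\alpha_2y_2<\alpha_1y_1,\qquad\varphi_1\leq\varphi_2,\qquad y_1\varphi_1'\leq2\varphi_1\leq y_2\varphi_2'\qquad\text{in }\Omega,
\end{align}
where $\varphi_i'=d\varphi_i/dy_i$. Reactions with source $\sX+\sY_1$ have $d_j\leq-c_j$, and reactions with source $\sX+\sY_2$ have $d_j\leq c_j$. So $C\leq x(\alpha_1y_1-\alpha_2y_2)$, and the first inequality follows from \eqref{eq:signs}.

For the others we may assume that $\varphi_1\neq0$. Every reaction contributing to $\varphi_1$ has $c_j>0$ and $d_j>0$. Choose one that maximises $c_j/d_j$, and call this maximum $\mu$. Combine it with any reaction with $a_j=0$ and $d_j<0$ in such a way that $g=0$. By \eqref{eq:sandwich}, the latter reaction has source $2\sY_2$ and $c_j\geq\mu|d_j|$. Since $g_0<0$ in $\Omega$, it follows that $\varphi_1$ is at most the quadratic term of $\varphi_2$ there. This proves \eqref{eq:compare}.

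From \eqref{eq:compare} we obtain, in $\Omega$,
\[
E>2(-\alpha_1xy_1+ky_1y_2+2\varphi_1)\geq2B_1\qquad\text{and}\qquad B_2>B_1 .
\]
The first inequality is (A). The second shows that $f'=B_1/y_1-B_2/y_2$ is negative wherever $B_1=0$. So $B_1$ does not vanish on the convex set $\Omega\cap\{f'>0\}$. This set contains the midpoints of all chords, as well as the equilibrium, where $B_1>0$. Hence $\beta(\bar y)>0$.

If $\beta$ is nondecreasing on the chord, (B) follows. Otherwise $\beta(y_-)>0$. At the end $y_1=y_-$ we then have $\alpha_2xy_2\leq\alpha_1xy_1<ky_1y_2+y_1\varphi_1'$. The quotient $y_1\varphi_1'/y_2$ is nondecreasing along the chord, and at the midpoint it is at most $\varphi_2'$. Therefore $\alpha_2x<ky_-+\varphi_2'$ at the midpoint, and there
\[
\beta>\frac{B_2}{y_2}=-\alpha_2x+k\bar y+\varphi_2'>k(\bar y-y_-)=k(y_+-\bar y).
\]
As the slope of $\beta$ is at least $-k$, we get $\beta(y_+)>0$. This proves (B).
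\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

A network as in Theorem~\ref{thm:main} is covered by Theorem~\ref{thm:planar} or Theorem~\ref{thm:ndim}. If it admits a periodic orbit, it admits a Hopf point. If it admits a Hopf point, then it admits an Andronov--Hopf bifurcation or is of Lotka type. In the first case Hopf's theorem provides a periodic orbit. In the second case, Lemma~\ref{lem:lotka}(a) provides a center and shows that no periodic orbit is isolated. This proves Theorem~\ref{thm:main}.

For the corollary, let $(u,h)$ represent a Hopf point. Consider the linear map that sends a flux $v$ to the pair consisting of $\Gamma v$ and the restriction of $M(v)\Delta_h$ to $\im\Gamma$. It takes values in a space of dimension $2+4$. By Carath\'eodory's Theorem for cones, some flux with at most six nonzero entries has the same image as $u$. The subnetwork on its support admits a Hopf point. In particular it has rank two, so its reaction vectors span $\im\Gamma$ and it has no trivial species. By Theorem~\ref{thm:main}, it admits a periodic orbit.

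Finally, let there be two species. Networks of rank less than two do not oscillate. The values of $(f,g,A,B,C,D)$ at positive fluxes form the relative interior of a cone in $\R^6$ with $m$ integer generators. As the dimension is fixed, linear equations and inequalities defining this set can be computed in time polynomial in the size of the input. Together with $f=g=0$ and \eqref{eq:criterion}, they form a system of conditions of degree at most two in six real variables. Its solvability can be decided in polynomial time \cite{bpr}.\qed

\section{Conclusions}\label{sec:conclusions}

For quadratic networks with two species, and for quadratic, trimolecular networks of rank two, the search for Hopf points is a complete test for oscillation. If it fails, there is no periodic orbit for any rate constants. The examples in Section~\ref{subsec:examples} show that this is not a general property of planar kinetic equations. It depends on the sources being bimolecular and on the stoichiometry being integral.

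Two questions are left open. First, Theorem~\ref{thm:main} does not always decide whether the periodic orbits can be isolated. In our two classes, a network without an Andronov--Hopf bifurcation has no limit cycle, and a network with a nondegenerate one has a limit cycle. The undecided networks are those whose Andronov--Hopf bifurcations are all degenerate. We do not know whether any of them admits a limit cycle.

Second, we have not treated rank-two quadratic networks that have at least three species and a quadratic autocatalysis that is not pure. Such a network has a target with at least four molecules. We know of no counterexample among them, and it is natural to ask whether Theorem~\ref{thm:main} holds for all quadratic networks of rank two.

\end{document}
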